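\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\newcommand{\Cst}{C^{*}}
\newcommand{\z}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\plusone}{^{+1}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\CC}{\mathbf{C}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dad}{dad}

\begin{document}

\begin{abstract}
  We give a short proof of the bound, due to an Huef and Williams, on
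  the nuclear dimension of the reduced $\Cst$-algebra of an \'etale
  groupoid $G$ whose isotropy subgroups are uniformly subhomogeneous
  and vary continuously. We cut the algebra into pieces supported over
  compact subgroupoids of $G/\Iso(G)$, and observe that each piece is
  fibred over a compact Hausdorff orbit space. No representation
  theory of groupoids is needed. The same argument gives a bound for
  arbitrary continuously varying isotropy subgroups, and for the full
  $\Cst$-algebra.
\end{abstract}

\title[Nuclear dimension and large isotropy]{A short proof of the
  nuclear dimension bound for $\Cst$-algebras of \'etale groupoids
  with large isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Winter and Zacharias introduced nuclear dimension in \cite{WZ} as a
covering dimension for $\Cst$-algebras. Its finiteness is a hypothesis
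of the classification theorems for simple $\Cst$-algebras, and so it
is useful to be able to estimate it from a groupoid model.

\medskip

For a principal \'etale groupoid $G$, Theorem~8.6 of Guentner, Willett
and Yu \cite{GWY} gives such an estimate in terms of the covering
dimension of the unit space and the dynamic asymptotic dimension
$\dad(G)$. Twists were added in \cite[Theorem~4.1]{CDGHV}, and
principality was removed by B\"onicke and Li in
\cite[Theorem~3.2]{BL}. These theorems give no information once an
isotropy subgroup $G(u)$ has an element of infinite order, since then
$\dad(G)=\infty$. An Huef and Williams deal with this by factoring out
the isotropy. Their main theorem \cite[Theorem~5.4]{aHW} says that if
the $G(u)$ are uniformly subhomogeneous and vary continuously, then
\begin{equation}\label{eq-aHW}
  \dim\plusone_\nuc(\Cst_r(G))\leq
  \sup_{u\in G\z}\dim\plusone\bigl(\Prim\Cst(G(u))\bigr)\,
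  \dim\plusone(G\z)\,\dad\plusone(G/\Iso(G)),
\end{equation}
where a superscript $+1$ means that $1$ is added.

\medskip

The proof in \cite{aHW}, like that in \cite{BL}, cuts $\Cst_r(G)$ into
$\Cst$-algebras of open subgroupoids with finite orbits. The orbit
spaces of these subgroupoids need not be Hausdorff, and most of the
work goes into their primitive ideal spaces. One shows that the
irreducible representations are induced and that the quasi-orbit map
is continuous, stratifies by the dimension of the representation and
by the size of the orbit, identifies the fibres over each stratum, and
applies Winter's theorem on subhomogeneous algebras \cite{W04}.
Amenability is used to compare full and reduced norms, and the
Alexandrov groupoid to reduce to a compact unit space.

\medskip

Here we cut along \emph{compact} subgroupoids $L$ of $G/\Iso(G)$. The
orbit space $Y$ of such an $L$ is compact and Hausdorff, and
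$\dim(Y)\leq\dim(G\z)$. The functions on $G$ that live over $L$
complete to a $C(Y)$-algebra, and each fibre is a quotient of a finite
sum of matrix algebras over the $\Cst(G(u))$. This is proved in
\S\ref{sec-compact}, and it replaces the whole analysis of the
primitive ideal spaces of the pieces. The cutting is done in
\S\ref{sec-main}. The outcome, Theorem~\ref{thm-main}, is
\eqref{eq-aHW} with $\dim_\nuc(\Cst(G(u)))$ in place of
$\dim(\Prim\Cst(G(u)))$, and with no subhomogeneity hypothesis. In
\S\ref{sec-subhomogeneous} we compare these two numbers and obtain
\eqref{eq-aHW}. That comparison concerns one group at a time, and is
the only place where we use Winter's theorem.

\medskip

Several ingredients are borrowed, although we include their proofs.
Cutting with an almost invariant partition of unity is the strategy of
\cite[\S\S7--8]{GWY}, and the idea of enclosing the pieces in compact
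subgroupoids goes back to the small subgroupoids used there in the
principal case. The pieces are reassembled as in
\cite[Proposition~4.2]{CDGHV}. The estimate for $C(Y)$-algebras is due
to Carri\'on \cite{Carrion} and to Hirshberg and Wu \cite{HW}. The
closest precedent for \S\ref{sec-compact} is \cite[Theorem~3.4]{HW},
where a crossed product by an action with uniformly compact orbits is
fibred over the orbit space. Our contribution is to see that compact
subgroupoids of $G/\Iso(G)$ can be treated in the same way, although
they need not be open or \'etale, and that this suffices for
\eqref{eq-aHW}.

\section{Preliminaries}\label{sec-prelim}

Our \'etale groupoids are second countable, locally compact and
Hausdorff. We fix one, $G$, and write $X$ for its unit space, $G(u)$
for the isotropy subgroup at $u\in X$, and $\Iso(G)$ for the union of
the $G(u)$. For $S,T\subset G$ and $U\subset X$, the sets $ST$ and
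$S\cdot U\coloneqq r(SU)$ are open when both factors are open, and
compact when both factors are compact.

We let $A$ stand for either $\Cst(G)$ or $\Cst_r(G)$. All we need to
know about $A$ is the following (see \cite[Chapter~3]{Sims}). The
convolution algebra $C_c(G)$ is a dense $*$-subalgebra. By a partition
of unity, it is spanned by the functions supported in open bisections,
and for these $\|f\|=\|f\|_\infty$. For $h\in C_c(X)$ and
$f\in C_c(G)$ we have $(hf)(\gamma)=h(r(\gamma))f(\gamma)$ and
$(fh)(\gamma)=f(\gamma)h(s(\gamma))$.

\emph{We assume from now on that the isotropy subgroups vary
continuously}, that is, that $u\mapsto G(u)$ is continuous for the
Fell topology. Let $R\coloneqq G/\Iso(G)$ be the principal groupoid
obtained by identifying arrows with the same range and source, with
the quotient topology, and let $\rho\colon G\to R$ be the quotient
map. The next lemma is known \cite[Lemma~2.2]{aHW}, and is needed for
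\eqref{eq-aHW} to make sense.

\begin{lemma}\label{lem-quotient}
  The groupoid $R$ is \'etale, and $\rho$ identifies its unit space
  with~$X$.
\end{lemma}

\begin{proof}
  Let $S$ be an open bisection. By continuity,
  $V=\{u: G(u)\cap S\neq\emptyset\}$ is open, and hence so is
  $S\cap\Iso(G)=S\cap s\inv(V)$. Thus $\Iso(G)$ is open, and so is
  $\rho\inv(\rho(S))=S\Iso(G)$. Therefore $\rho$ is open, and maps
  each open bisection, in particular $X$, homeomorphically onto an
  open set. It follows that $R$ is second countable and locally
  compact, and that its range and source maps are local
  homeomorphisms. It is Hausdorff because $(r,s)\colon R\to X\times X$
  is a continuous injection. The operations are continuous because
  $\rho$ is open, $\rho(S)\rho(T)=\rho(ST)$ and
  $\rho(S)\inv=\rho(S\inv)$.
\end{proof}

Let $B$ be a $\Cst$-algebra, $\Ff\subset B$ finite and $\epsilon>0$.
We abbreviate ``completely positive and contractive'' to c.p.c. A
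\emph{$c$-coloured approximation} for $(\Ff,\epsilon)$ consists of a
finite-dimensional $\Cst$-algebra $F=F^1\oplus\dots\oplus F^c$, a
c.p.c.\ map $\psi\colon B\to F$, and a linear map $\phi\colon F\to B$
that is c.p.c.\ and order zero on each $F^l$, such that
$\|\phi(\psi(b))-b\|<\epsilon$ for $b\in\Ff$. Then
$\dim\plusone_\nuc(B)$ is the least $c\geq1$ for which these always
exist. Since $\|\phi\circ\psi\|\leq c$, it is enough to take $\Ff$ in
a set with dense span. A bound on nuclear dimension passes to
quotients, finite direct sums and matrix algebras \cite[\S2]{WZ}.

The covering dimension $\dim(Y)$ of a topological space is at most $N$
if every open cover has an open refinement in which no point lies in
more than $N+1$ sets. Clearly it does not increase on passing to a
closed subspace. We use two classical theorems from \cite{Engelking}.
The \emph{sum theorem} says that a separable metrisable space which is
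a countable union of closed sets of dimension at most $N$ has
dimension at most $N$. \emph{Ostrand's theorem} says that every open
cover of a compact metrisable space of dimension at most $N$ has a
finite open refinement which is the union of $N+1$ families of
pairwise disjoint sets.

\section{$\Cst$-algebras over compact subgroupoids}\label{sec-compact}

If $L$ is a subgroupoid of $R$, then
\[
  \Bb(L)\coloneqq\{f\in C_c(G): \text{$f$ vanishes off $\rho\inv(L)$}\}
\]
is a $*$-subalgebra of $C_c(G)$, whether or not $L$ is open. Let
$B(L)$ be its closure in~$A$.

\begin{prop}\label{prop-compact}
  If $L$ is a compact subgroupoid of $R$, then
  \[
    \dim\plusone_\nuc(B(L))\leq
    \dim\plusone(X)\,\sup_{u\in X}\dim\plusone_\nuc\bigl(\Cst(G(u))\bigr).
  \]
\end{prop}

We will prove this by exhibiting $B(L)$ as a $C(Y)$-algebra. Recall
that, for a compact metrisable space $Y$, this is a $\Cst$-algebra $B$
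with a unital $*$-homomorphism from $C(Y)$ into the centre of $M(B)$.
The fibre $B_y$ is the quotient of $B$ by the closed span of
$\{eb: e(y)=0,\ b\in B\}$, and $b_y$ is the image of $b$. Then
$(eb)_y=e(y)b_y$, and $y\mapsto\|b_y\|$ is upper semicontinuous with
supremum $\|b\|$ \cite[Proposition~C.10]{Williams}. The following is
\cite[Lemma~3.3]{HW}, which adapts \cite[Lemma~3.1]{Carrion}.

\begin{lemma}\label{lem-fibres}
  If $B$ is a $C(Y)$-algebra, then
  \[
    \dim\plusone_\nuc(B)\leq
    \dim\plusone(Y)\,\sup_{y\in Y}\dim\plusone_\nuc(B_y).
  \]
\end{lemma}

\begin{proof}
  Suppose that $N=\dim(Y)$ and $c=\sup_y\dim\plusone_\nuc(B_y)$ are
  finite, and fix a finite $\Ff\subset B$ and $\epsilon>0$. For each
  $y$, take a $c$-coloured approximation $(F_y,\psi_y,\phi_y)$ for the
  image of $\Ff$ in $B_y$ and $\epsilon$. A c.p.c.\ order zero map
  from a finite-dimensional algebra into a quotient lifts to a c.p.c.\
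  order zero map \cite[Proposition~1.2.4]{W09}. So we may lift
  $\phi_y$, one colour at a time, to $\tilde\phi_y\colon F_y\to B$. By
  upper semicontinuity, $y$ has an open neighbourhood $V_y$ such that
  \begin{equation}\label{eq-local}
    \bigl\|\bigl(b-\tilde\phi_y(\psi_y(b_y))\bigr)_z\bigr\|<\epsilon
    \quad\text{for $b\in\Ff$ and $z\in V_y$.}
  \end{equation}
  By Ostrand's theorem there is a finite partition of unity $\{e_j\}$
  on $Y$, with $\supp e_j\subset V_{y(j)}$, which splits into $N+1$
  families of disjointly supported functions. Put
  $F=\bigoplus_jF_{y(j)}$ and
  \[
    \psi(b)=\bigl(\psi_{y(j)}(b_{y(j)})\bigr)_j,\qquad
    \phi\bigl((t_j)_j\bigr)=\sum_je_j\tilde\phi_{y(j)}(t_j).
  \]
  Then $\psi$ is c.p.c. For one family and one colour, the
  corresponding part of $\phi$ is a sum of c.p.c.\ order zero maps
  with orthogonal ranges, and hence is c.p.c.\ and order zero. So we
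  have used $(N+1)c$ colours. For $b\in\Ff$ and $z\in Y$, the element
  $(b-\phi(\psi(b)))_z$ is a convex combination of elements
  satisfying~\eqref{eq-local}. Thus $\|b-\phi(\psi(b))\|\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-compact}]
  Write $\Bb=\Bb(L)$ and $B=B(L)$. Since $R$ is principal, $(r,s)$
  identifies $L$ with a closed equivalence relation on the compact
  metrisable space $L\z$. Hence the orbit space $Y$ of $L$ is compact
  and metrisable. Let $q\colon L\z\to Y$ be the orbit map.

  First we show that $\dim(Y)\leq\dim(X)$. Fix a metric on $X$. The
  set $L\setminus X$ is compact because $X$ is open in $R$, and
  $r(\gamma)\neq s(\gamma)$ on it because $R$ is principal. So there
  is $\delta>0$ such that distinct points of an $L$-orbit are at least
  $\delta$ apart. In particular, the orbits are finite. Cover $L\z$ by
  finitely many compact subsets of diameter less than $\delta$. Then
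  $q$ maps each of them homeomorphically onto a closed subset of $Y$,
  and the sum theorem gives $\dim(Y)\leq\dim(X)$.

  For $e\in C(Y)$, extend $e\circ q$ to $\tilde e\in C_c(X)$. If
  $f\in\Bb$, then $\tilde ef=f\tilde e\in\Bb$, because
  $q\circ r=q\circ s$ on $\rho\inv(L)$. This product does not depend
  on the extension, and we denote it by $ef$. Since $\tilde e\in A$,
  the map $f\mapsto ef$ is bounded, and $B$ becomes a $C(Y)$-algebra.
  By Lemma~\ref{lem-fibres}, it now suffices to show that each $B_y$
  is a quotient of a finite direct sum of algebras $M_n(\Cst(G(u)))$.

  Let $H$ be the interior of $\rho\inv(L)$. It is a subgroupoid, since
  products and inverses of open sets are open. Every $f\in\Bb$
  vanishes off $H$, and $C_c(H)\subset\Bb$. Also $G(u)\subset H$ for
  $u\in H\z$, since $\rho\inv(H\z)$ is an open subset of
  $\rho\inv(L)$. Fix $y\in Y$, let $O$ be the finite orbit $q\inv(y)$,
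  and put
  \[
    D\coloneqq H\cap r\inv(O)=H\cap s\inv(O).
  \]
  The set $r\inv(O)$ is closed and discrete in $G$. So restriction to
  $D$ is a $*$-homomorphism of $\Bb$ onto the convolution algebra
  $\CC D$ of finitely supported functions on $D$. The groupoid $D$ has
  finitely many units, and its isotropy subgroups are the full groups
  $G(u)$. Choosing a unit $u_j$ in each $D$-orbit, and an arrow of $D$
  from $u_j$ to each of the $n_j$ points of that orbit, gives
  \[
    \CC D\cong\bigoplus_jM_{n_j}\bigl(\CC G(u_j)\bigr).
  \]
  The enveloping $\Cst$-algebra of $\CC D$ is therefore
  $\bigoplus_jM_{n_j}(\Cst(G(u_j)))$.

  We claim that $f_y=0$ whenever $f\in\Bb$ vanishes on $D$.
  Multiplying $f$ pointwise by a partition of unity, we may assume
  that it is supported in an open bisection. Let $\epsilon>0$. The
  compact set $C=\{\gamma:|f(\gamma)|\geq\epsilon\}$ lies in
  $H\setminus D$, so $y\notin q(r(C))$. Choose a continuous
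  $e\colon Y\to[0,1]$ with $e(y)=0$ and $e=1$ on $q(r(C))$. Then
  \[
    \|f_y\|=\|(f-ef)_y\|\leq\|f-ef\|=\|f-ef\|_\infty\leq\epsilon,
  \]
  which proves the claim. So $f\mapsto f_y$ factors through a
  $*$-homomorphism $\CC D\to B_y$ with dense range, and $B_y$ is a
  quotient of $\bigoplus_jM_{n_j}(\Cst(G(u_j)))$.
\end{proof}

\section{Nuclear dimension of groupoid $\Cst$-algebras with arbitrary
  isotropy subgroups}\label{sec-main}

Finite dynamic asymptotic dimension of $R$ lets us approximate $A$ by
a bounded number of the subalgebras $B(L)$.

\begin{definition}[{\cite[Definition~5.1]{GWY}}]
  We write $\dad(R)\leq d$ if, for each open precompact $W\subset R$,
  there are open sets $U_0,\dots,U_d\subset X$ covering
  $r(W)\cup s(W)$ and precompact subgroupoids $P_0,\dots,P_d$ of $R$
  such that $P_i$ contains every $\gamma\in W$ with
  $r(\gamma),s(\gamma)\in U_i$. The \emph{dynamic asymptotic
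  dimension} $\dad(R)$ is the least such $d$, or $\infty$ if there is
  none.
\end{definition}

\begin{thm}\label{thm-main}
  Let $G$ be an \'etale groupoid whose isotropy subgroups vary
  continuously, and let $A$ be $\Cst(G)$ or $\Cst_r(G)$. Then
  \[
    \dim\plusone_\nuc(A)\leq
    \sup_{u\in G\z}\dim\plusone_\nuc\bigl(\Cst(G(u))\bigr)\,
    \dim\plusone(G\z)\,\dad\plusone(G/\Iso(G)).
  \]
\end{thm}

The proof uses the following form of \cite[Proposition~7.1]{GWY}, in
which the subgroupoids are compact and the unit space need not be.

\begin{lemma}\label{lem-partition}
  Suppose that $\dad(R)\leq d$. Let $K\subset R$ be compact and
  $\epsilon>0$. There are $h_0,\dots,h_d\in C_c(X,[0,1])$ and compact
  subgroupoids $L_0,\dots,L_d$ of $R$ such that, for all $\gamma\in K$,
  \begin{enumerate}
  \item $\bigl|1-\sum_ih_i(r(\gamma))h_i(s(\gamma))\bigr|<\epsilon$;
  \item if $h_i(r(\gamma))h_i(s(\gamma))\neq0$, then $\gamma\in L_i$.
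  \end{enumerate}
\end{lemma}

\begin{proof}
  Enlarge $K$ so that $K=K\inv\supset r(K)$, and choose an open
  precompact $W\supset K$ with $W=W\inv\supset r(W)$. Then the powers
  $W^k$ increase. Fix $m\geq1$ with $(d+1)/(2m^2)<\epsilon$, and let
  $U_i$ and $P_i$ be given by the definition applied to $W^{2m+1}$.
  Write $r(K)$ as a union of compact sets $C_i\subset U_i$.

  By Urysohn's lemma, choose successively
  $\theta_{i,1},\dots,\theta_{i,m}\in C_c(X,[0,1])$ such that
  \[
    \supp\theta_{i,k}\subset W^k\cdot U_i,\qquad
    \theta_{i,1}=1\text{ on }C_i,\qquad
    \theta_{i,k+1}=1\text{ on }K\cdot\supp\theta_{i,k}.
  \]
  Put $g_i=\sum_{k=1}^m\theta_{i,k}$. Since $C_i\subset K$, we have
  $g_i=m$ on $C_i$. For $\gamma\in K$ and $k<m$ we have
  $\theta_{i,k}(s(\gamma))\leq\theta_{i,k+1}(r(\gamma))$, and hence
  $g_i(s(\gamma))\leq g_i(r(\gamma))+1$. As $K=K\inv$, it follows that
  $|g_i(r(\gamma))-g_i(s(\gamma))|\leq1$.

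  View $g=(g_0,\dots,g_d)$ as a map into Euclidean space, and set
  $h_i=g_i/\max\{m,|g|\}$. Let $\gamma\in K$. The vectors
  $a=g(r(\gamma))$ and $b=g(s(\gamma))$ have length at least $m$, and
  so
  \[
    0\leq1-\sum_ih_i(r(\gamma))h_i(s(\gamma))
    =1-\frac{\langle a,b\rangle}{|a||b|}
    \leq\frac{|a-b|^2}{2|a||b|}\leq\frac{d+1}{2m^2}.
  \]
  This gives (a).

  For (b), fix $i$ and put
  $S=\{\gamma\in K:r(\gamma),s(\gamma)\in\supp g_i\}$. Then $S$ is
  compact and $S=S\inv\supset r(S)$. It suffices to show that the
  subgroupoid $L_i\coloneqq\bigcup_{k\geq1}S^k$ is compact. For each
  $u\in\supp g_i$, pick $w_u\in W^m$ with $r(w_u)=u$ and
  $s(w_u)\in U_i$. The homomorphism
  $\gamma\mapsto w_{r(\gamma)}\inv\gamma w_{s(\gamma)}$ on $L_i$ maps
  $S$ into $P_i$, and hence maps $L_i$ into $P_i$. Thus
  $L_i\subset W^mP_iW^m$ is precompact, and is covered by finitely
  many bisections, say $M$ of them. For $u\in r(S)$, the nonempty sets
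  $Su\subset S^2u\subset\cdots$ therefore have at most $M$ elements,
  and once two consecutive ones agree, so do all later ones. Hence
  $L_i=S^M$, which is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  We may suppose that $d=\dad(R)$ and the bound $c$ in
  Proposition~\ref{prop-compact} are finite. Let $\epsilon>0$, and let
  $\Ff\subset C_c(G)$ be a finite set of functions of norm at most
  $1$, each supported in an open bisection. Apply
  Lemma~\ref{lem-partition} to $K=\bigcup_{f\in\Ff}\rho(\supp f)$. For
  $f\in\Ff$, part~(b) gives $h_ifh_i\in B(L_i)$. Since
  $f-\sum_ih_ifh_i$ is supported in an open bisection, part~(a) gives
  $\|f-\sum_ih_ifh_i\|\leq\epsilon$.

  By Proposition~\ref{prop-compact}, $B(L_i)$ has a $c$-coloured
  approximation $(F_i,\psi_i,\phi_i)$ for $(h_i\Ff h_i,\epsilon)$. By
  Arveson's theorem \cite[Theorem~1.6.1 and Proposition~2.2.1]{BO},
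  $\psi_i$ extends to a c.p.c.\ map $A\to F_i$. Put
  $F=\bigoplus_{i=0}^dF_i$ and
  \[
    \psi(a)=\bigl(\psi_i(h_iah_i)\bigr)_i,\qquad
    \phi\bigl((t_i)_i\bigr)=\sum_i\phi_i(t_i).
  \]
  Then $\psi$ is c.p.c., $\phi$ uses $(d+1)c$ colours, and
  $\|\phi(\psi(f))-f\|<(d+2)\epsilon$ for $f\in\Ff$. Thus
  $\dim\plusone_\nuc(A)\leq(d+1)c$.
\end{proof}

\section{Application to subhomogeneous isotropy subgroups}
\label{sec-subhomogeneous}

A $\Cst$-algebra is \emph{subhomogeneous} if there is a finite bound
on the dimensions of its irreducible representations, and a group is
subhomogeneous if its $\Cst$-algebra is. We now recover
\cite[Theorem~5.4]{aHW}. The bound on the dimensions is allowed to
depend on the unit.

\begin{cor}\label{cor-aHW}
  Let $G$ be an \'etale groupoid whose isotropy subgroups are
  subhomogeneous and vary continuously. Then \eqref{eq-aHW} holds.
\end{cor}

Each $G(u)$ is countable, so the corollary follows from
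Theorem~\ref{thm-main} and the next lemma applied to $B=\Cst(G(u))$.
The inequality between covering dimensions behind the lemma is also
used in \cite{aHW}. We prove it because $\Prim B$ need not be
Hausdorff, and covering dimension is not monotone for arbitrary
subspaces.

\begin{lemma}\label{lem-prim}
  If $B$ is a separable and subhomogeneous $\Cst$-algebra, then
  $\dim_\nuc(B)\leq\dim(\Prim B)$.
\end{lemma}

\begin{proof}
  Let $\Prim_kB\subset\Prim B$ be the set of kernels of
  $k$-dimensional irreducible representations. It is second countable,
  locally compact and Hausdorff \cite[3.3.4 and 3.6.4]{Dixmier}, and
  hence separable and metrisable. Winter's theorem \cite[\S1.6]{W04}
  states that the decomposition rank of $B$, which dominates
  $\dim_\nuc(B)$, equals $\max_k\dim(\Prim_kB)$. By the sum theorem,
  it is enough to write $\Prim_kB$ as a countable union of sets that
  are closed in $\Prim B$.

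  The $*$-homomorphisms $B\to M_k$ form a compact metrisable space
  under pointwise convergence. The surjective ones form an open
  subset, which is therefore a countable union of compact sets
  $\Delta$. Fix such a $\Delta$ and put
  $J=\bigcap_{\pi\in\Delta}\ker\pi$, so that $B/J$ embeds in
  $C(\Delta,M_k)$. Every irreducible representation of a
  $\Cst$-subalgebra is contained in the restriction of an irreducible
  representation of the larger algebra \cite[2.10.2]{Dixmier}. So each
  irreducible representation of $B$ that vanishes on $J$ is contained
  in, and hence equivalent to, some $\pi\in\Delta$. Thus
  $\{\ker\pi:\pi\in\Delta\}=\{P\in\Prim B:P\supset J\}$ is closed in
  $\Prim B$, and these sets have union $\Prim_kB$.
\end{proof}

\begin{remark}
  Theorem~\ref{thm-main} also applies to isotropy subgroups that are
  not subhomogeneous. For example, the supremum in it is finite if the
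  $G(u)$ are finitely generated and virtually nilpotent with bounded
  Hirsch length, by \cite[Theorem~6.4]{EGM}.
\end{remark}

\end{document}
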